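\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{The sharp existence threshold for screened Coulomb fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, among containers of unit volume, the ground state energy of $N$ fermions with Coulomb repulsion of strength $g$, using the full many-body Schr\"odinger operator. We prove that there is an asymptotically sharp threshold $q_*$. For large $N$, an optimal container exists if $gN^{2/3}\le q_*-\eps$ and does not exist if $gN^{2/3}\ge q_*+\eps$. Every optimal container is close to a ball. The threshold is the fission threshold of Gamow's liquid drop model, which we derive from the many-body energy as a $\Gamma$-limit.
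\end{abstract}

\maketitle

\section{Introduction}

Place $N$ spinless fermions in a container with hard walls, described by a measurable set $\Om\subset\R^3$ of finite measure. Their states form the set $\cS_N(\Om)$ of antisymmetric, $L^2$-normalized functions $\Psi\in H^1(\R^{3N})$ that vanish a.e.\ outside $\Om^N$. Given $g>0$, the energy is
\[
\cE(\Psi)=T(\Psi)+gW(\Psi),\qquad T(\Psi)=\int|\nabla\Psi|^2,\qquad W(\Psi)=\sum_{i<l}\int\frac{|\Psi|^2}{|x_i-x_l|}.
\]
We study the problem
\begin{equation}\label{eq:pb}
\min\{\cF_{N,g}(\Om):|\Om|=1\},\qquad\text{where }\ \cF_{N,g}(\Om)=\inf_{\Psi\in\cS_N(\Om)}\cE(\Psi).
\end{equation}
The kinetic energy prefers a container in one piece, while the repulsion prefers many distant pieces.

The analogous problem for bosons, in the Hartree approximation, was introduced by Mazzoleni, Muratov and Ruffini \cite{MMuR}, who found optimal sets for small charge. Topaloglu \cite{Top} proved that these are balls when the charge is small enough. Mazzoleni, Moraschi and Ruffini \cite{MMoR} proved nonexistence for large charge, building on the work of Lu and Otto \cite{LO} on the Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) energy. These results concern mean-field energies and leave a gap between the two regimes.

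The guiding example is Gamow's liquid drop energy $P(E)+D(E)$. Here $P$ is the perimeter, $D(f)=\frac12\iint f(x)f(y)|x-y|^{-1}dx\,dy$ and $D(E)=D(\chi_E)$. After partial results including \cite{KM,LO,FKN,FN}, Chodosh and Gianocca \cite[Theorem 1.1]{CG} closed the corresponding gap: \emph{among sets of volume $V$, balls are the only minimizers of $P+D$ if $V\le V_*$, and there is no minimizer if $V>V_*$, where}
\[
V_*=5\,\frac{2-2^{2/3}}{2^{2/3}-1}.
\]

Our main result is the same dichotomy for the many-body problem.

\begin{theorem}\label{thm:main}
There is a universal constant $\sigma\in(0,\frac1{32\pi}]$ with the following property. Let $q_*=(6\pi^2)^{4/3}\sigma V_*$. For every $\eps>0$ there is $N_\eps$ such that, for all $N\ge N_\eps$ and $g>0$:
\begin{enumerate}
\item[(i)] if $gN^{2/3}\le q_*-\eps$, then \eqref{eq:pb} has a solution;
\item[(ii)] if $gN^{2/3}\ge q_*+\eps$, then \eqref{eq:pb} has no solution;
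\item[(iii)] every solution $\Om$ satisfies $|\Om\Delta B|\le\eps$ for some ball $B$ of unit volume.
\end{enumerate}
In particular, the largest $N$ for which \eqref{eq:pb} has a solution is $(1+o(1))(q_*/g)^{3/2}$ as $g\to0$.
\end{theorem}

The constant $\sigma$ is a surface tension, defined by the cell problem \eqref{eq:cell}. It appears in our second result, which derives Gamow's energy from $\cF_{N,g}$. Set
\[
h_N=(6\pi^2N)^{-1/3},\qquad \kappa_N=h_N^4gN^2=\frac{gN^{2/3}}{(6\pi^2)^{4/3}},\qquad \tau(N,v)=\tfrac35(6\pi^2)^{2/3}\frac{N^{5/3}}{v^{2/3}},
\]
and
\[
\cL_\kappa=\sigma P+\kappa D,\qquad e(\kappa)=\inf_{|E|=1}\cL_\kappa(E),\qquad \kappa_*=\sigma V_*.
\]
By scaling, \cite{CG} says that $e(\kappa)$ is attained exactly when $\kappa\le\kappa_*$, and only by balls.

\begin{theorem}\label{thm:gamma}
Let $N\to\infty$ and let $g=g_N$ be such that $\kappa_N\to\kappa\in[0,\infty)$. On sets of unit measure, the functionals $h_N^4(\cF_{N,g}-\tau(N,1))$ $\Gamma$-converge in $L^1$ to $\cL_\kappa$. Moreover,
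\[
\inf_{|\Om|=1}\cF_{N,g}(\Om)=\tau(N,1)+h_N^{-4}\big(e(\kappa)+o(1)\big).
\]
\end{theorem}

The idea that the wall of a Fermi gas produces the surface term of the liquid drop goes back to Hill and Wheeler \cite{HW}. The closest rigorous result we know is the convergence of a rescaled TFDW energy to the liquid drop model, due to Aguirre Salazar, Alama and Bronsard \cite{AAB}. For related shape optimization problems without interaction, in classes of convex sets, see Frank and Larson \cite{FL2}.

Theorem~\ref{thm:main} does not follow from Theorem~\ref{thm:gamma}. Attainment at a fixed $N$ depends on energy differences that vanish in the limit. We treat them as follows.
\begin{itemize}
\item[-] Above the threshold, an optimal set would consist of distant drops joined by a small amount of matter. We cut the wave function along planes that avoid the drops, and average over the planes as Frank, Killip and Nam \cite{FKN} do for sets. The gain in repulsion exceeds the cost of the cut.
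\item[-] Below the threshold we prove strict binding inequalities, as is done for sets in \cite{FL,FN}. The main difficulty is to exclude the evaporation of $k=o(N)$ particles, down to $k=1$. A separate droplet costs at least $ch_N^{-2}k^{2/3}$. We show that the main drop can absorb the same particles at cost $o(h_N^{-2}k^{2/3})$.
\item[-] For bounded $k$ we insert the particles in the bulk. Here the exchange energy is as large as the quantity to be estimated, so we need the correlation inequality of Bach \cite{Ba} and Graf and Solovej \cite{GS}. For $k\to\infty$ we rebuild a piece of the wall at the scale $(k/N)^{1/3}$.
\end{itemize}

\begin{remark}
The threshold is sharp only as $N\to\infty$, and we do not know whether $\sigma$ equals the Weyl value $\frac1{32\pi}$. Fermi statistics is essential, and we do not determine the sharp threshold of the bosonic problem in \cite{MMoR}. For bosons we obtain only a many-body version of the nonexistence theorem proved there; see Remark~\ref{rem:bos}. Finally, the solutions in (i) are measurable sets, and we do not study their regularity.
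\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:gamma} proves Theorem~\ref{thm:gamma}. Parts (ii) and (iii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:non}, and part (i) in Section~\ref{sec:ex}. The appendices contain the estimates on the kinetic energy, the construction of $\sigma$, and the estimates on the Coulomb energy.

\section{Notation and tools}\label{sec:tools}

We omit the indices of sequences and pass to subsequences freely. We write $Q_s=(-s/2,s/2)^3$. A \emph{cutoff} is a Lipschitz function $\R^3\to[0,1]$. The one-particle density matrix of $\Psi$, normalized to have trace $N$, is $\gamma_\Psi$. The density of an operator $\gamma$ is $\rho$, with the same decorations as $\gamma$. If $\cF_{N,g}(\Om)$ is finite, it is attained, because the relevant embedding into $L^2$ is compact on sets of finite measure.

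For fixed $g$, let $I_N(v)=\inf_{|\Om|=v}\cF_{N,g}(\Om)$, with $I_0(v)=0$ and $I_N(0)=+\infty$ for $N\ge1$. Put
\[
I_N=I_N(1),\qquad S_N=I_N-\tau(N,1).
\]
For $\lambda\ge1$ we have
\begin{equation}\label{eq:scal}
\lambda^{-2}I_N(v)\le I_N(\lambda^3v)\le\lambda^{-1}I_N(v),\qquad I_N(v+w)\le I_k(v)+I_{N-k}(w).
\end{equation}
The first two bounds follow by dilation. For the last, approximate two states by compactly supported ones, move them far apart and take their wedge product. In particular, $I_N\le NI_1(1/N)\le CN^{5/3}$.

The next lemma is the usual localization of a many-body state; see \cite{Lew}.

\begin{lemma}\label{le:split}
Let $\Psi\in\cS_N(\Om)$ and let $\alpha,\beta$ be cutoffs with $\alpha^2+\beta^2=1$. Set $v_\alpha=|\Om\cap\{\alpha>0\}|$, define $v_\beta$ likewise, and let
\[
Z=\sum_{i\ne l}\int\frac{\alpha(x_i)^2\beta(x_l)^2}{|x_i-x_l|}|\Psi|^2.
\]
There are $w_0,\dots,w_N\ge0$ with $\sum w_k=1$ and $\sum kw_k=\int\alpha^2\rho$ such that
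\[
\sum_kw_k\big[I_k(v_\alpha)+I_{N-k}(v_\beta)\big]+gZ\le\cE(\Psi)+\int(|\nabla\alpha|^2+|\nabla\beta|^2)\rho .
\]
\end{lemma}

\begin{proof}
For $A\subset\{1,\dots,N\}$ let $\Psi_A=\Psi\prod_{i\in A}\alpha(x_i)\prod_{i\notin A}\beta(x_i)$. The right-hand side equals $\sum_A\cE(\Psi_A)$. The interactions between $A$ and its complement add up to $gZ$. The function $\Psi_A$ is antisymmetric in each of the two groups of variables. By Fubini's theorem, the rest of $\cE(\Psi_A)$ is therefore at least $[I_{|A|}(v_\alpha)+I_{N-|A|}(v_\beta)]\|\Psi_A\|_2^2$. Take $w_k=\sum_{|A|=k}\|\Psi_A\|_2^2$.
\end{proof}

A \emph{configuration} is a pair $(\Om,\gamma)$ with $|\Om|<\infty$, where $\gamma$ is a trace class operator on $L^2(\R^3)$ with $0\le\gamma\le\chi_\Om$ and $T(\gamma)=\Tr(-\Delta)\gamma<\infty$. If $\Psi\in\cS_N(\Om)$, then $(\Om,\gamma_\Psi)$ is a configuration. For $h>0$ set
\[
H=-h^2\Delta-1,\qquad\Pi=\mathbf 1(H<0),\qquad\nu=\frac1{6\pi^2},\qquad p=\frac1{15\pi^2}.
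\]
The operators $\Pi$ and $H_-$ have constant densities $\nu h^{-3}$ and $ph^{-3}$. For a cutoff $\theta$ define
\[
J_h(\Om,\gamma;\theta)=h^2\Tr(H\theta\gamma\theta)+\frac ph\int_\Om\theta^2 .
\]
We omit $\theta$ when $\theta\equiv1$, and omit other arguments when they are clear. As in the inequalities of Berezin \cite{Be} and Li and Yau \cite{LY},
\begin{equation}\label{eq:pos}
h^{-2}J_h(\theta)=\Tr H_+\theta\gamma\theta+\Tr H_-(\theta^2\chi_\Om-\theta\gamma\theta)\ge0 .
\end{equation}
Dilating $\Om$, $\gamma$, $\theta$ and $h$ by $r$ multiplies $J$ by $r^2$. Also,
\begin{equation}\label{eq:young}
\tau(N,v)=\max_{h>0}\,(h^{-2}N-ph^{-5}v),
\end{equation}
and for $v=1$ the maximum is at $h=h_N$. Hence $T(\gamma)\ge\tau(\Tr\gamma,|\Om|)$, and
\begin{equation}\label{eq:exact}
\cE(\Psi)-\tau(N,1)=h^{-4}J_h(\Om,\gamma_\Psi)+gW(\Psi)\qquad\text{if }\Psi\in\cS_N(\Om),\ |\Om|=1,\ h=h_N.
\end{equation}

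We use three operations on configurations.

\emph{Localization.} If $\theta^2=\sum\theta_i^2$, then
\begin{equation}\label{eq:ims}
\sum_iJ_h(\theta_i)=J_h(\theta)+h^4\int\Big(\sum_i|\nabla\theta_i|^2-|\nabla\theta|^2\Big)\rho .
\end{equation}

\emph{Gluing.} If $\sum\theta_i^2\le1$, then $\Om=\bigcup(\Om_i\cap\{\theta_i>0\})$ and $\gamma=\sum\theta_i\gamma_i\theta_i$ form a configuration, and
\begin{equation}\label{eq:glue}
J_h(\Om,\gamma)=\sum_iJ_h(\Om_i,\gamma_i;\theta_i)+\frac ph\int\Big(\chi_\Om-\sum_i\theta_i^2\chi_{\Om_i}\Big).
\end{equation}
One piece may be the free Fermi sea $(\R^3,\Pi)$ with a compactly supported cutoff $\eta$. For this piece, $J_h(\R^3,\Pi;\eta)=\nu h\int|\nabla\eta|^2$.

\emph{Adding a ball.} Take $\gamma=\eta\Pi\eta$ with $\eta=\min\{1,\dist(\cdot,B^c)/h\}$, and vary the radius of the ball $B$. For each $m>0$ this gives a configuration with
\begin{equation}\label{eq:ball}
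\Tr\gamma=m,\qquad|B|\le Ch^3(1+m),\qquad J_h(B,\gamma)\le Ch^2(1+m^{2/3}).
\end{equation}

The following two lemmas are proved in Appendix~\ref{app:kin}.

\begin{lemma}\label{le:bulk}
For every measurable $A$ we have $h^3\int_A\theta^2\rho\le C(|A|+hJ_h(\theta))$. If $h\le1$, $J_h(\theta)\le M$ and $|\Om\cap\{\theta>0\}|\le M$, then
\begin{gather*}
\Tr(1-\Pi)\theta\gamma\theta+\Tr\Pi(\theta^2\chi_\Om-\theta\gamma\theta)\le C_Mh^{-5/2},\\
\|\theta^2(h^3\rho-\nu\chi_\Om)\|_1\le C_Mh^{1/4}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{le:coer}
Let $J=J_h(\Om,\gamma)$. There is a set $F$ with $P(F)\le CJ$ and $|F\Delta\Om|\le ChJ$. If $\Tr\gamma=k\ge1$, then $J\ge ch^2k^{2/3}$.
\end{lemma}

We say that configurations \emph{converge to $E$ in an open set $U$} if $h\to0$, and $\chi_\Om\to\chi_E$ and $h^3\rho\to\nu\chi_E$ in $L^1_{\rm loc}(U)$. The constant $\sigma$ is provided by the next result, proved in Appendix~\ref{app:sigma}.

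\begin{proposition}\label{prop:sigma}
There is $\sigma\in(0,\frac1{32\pi}]$ such that the following hold.
\begin{enumerate}
\item[(a)] Suppose that configurations converge to $E$ in $U$, and $P(E;U)<\infty$. Then $\liminf J_h(\theta_h)\ge\sigma P(E;U)$ for any cutoffs $\theta_h$ equal to $1$ on $U$.
\item[(b)] If $|E|+P(E)<\infty$, there are configurations $(\Om_h,\gamma_h)$, with $\Om_h$ bounded, such that $\chi_{\Om_h}\to\chi_E$ and $h^3\rho_h\to\nu\chi_E$ in $L^1(\R^3)$, and $J_h\to\sigma P(E)$ as $h\to0$.
\end{enumerate}
\end{proposition}

Finally, let
\[
X(\gamma)=\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,\qquad\cW(\gamma)=D(\rho)-X(\gamma)\ge0 .
\]
Lieb's variational principle \cite{Lieb} states that, if $\Tr\gamma=N$ is an integer, there is a mixed $N$-fermion state with density matrix $\gamma$ and Coulomb energy at most $\cW(\gamma)$. Dilating to unit volume and using \eqref{eq:young}, we get, for $v=|\Om|$ and \emph{any} $h>0$,
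\begin{equation}\label{eq:upper}
S_N\le\cF_{N,g}(v^{-1/3}\Om)-\tau(N,1)\le v^{2/3}h^{-4}J_h(\Om,\gamma)+v^{1/3}g\cW(\gamma).
\end{equation}
The next lemma is proved in Appendix~\ref{app:coul}.

\begin{lemma}\label{le:coul}
Let $h\le1$. Let $(\Om,\gamma)$ and $(\Om',\gamma')$ have measure and energy $J_h$ at most $M$. Then, with $C=C(M)$:
\begin{enumerate}
\item[(a)] $|\nu^{-2}h^6\cW(\gamma)-D(\Om)|\le Ch^{1/4}$;
\item[(b)] $|\cW(\gamma)-\cW(\gamma')|\le Ch^{-3}\|\rho-\rho'\|_1+Ch^{-5/2}\|\gamma-\gamma'\|_{HS}$;
\item[(c)] if $\gamma=\gamma_\Psi$, then $W(\Psi)\ge\cW(\gamma)-Ch^{-4+1/6}$.
\end{enumerate}
\end{lemma}

\section{Asymptotics of the energy}\label{sec:gamma}

In this section $N\to\infty$, $h=h_N$ and $\kappa_N\to\kappa<\infty$. Note that $N=\nu h^{-3}$ and $g=O(h^2)$.

\begin{proof}[Proof of the $\Gamma$-convergence in Theorem~\ref{thm:gamma}]
Let $\Om\to E$ in $L^1$, with $h^4(\cF_{N,g}(\Om)-\tau(N,1))$ bounded, and let $\Psi$ be ground states. By \eqref{eq:exact}, $J_h(\Om,\gamma_\Psi)$ is bounded. Thus $P(E)<\infty$ by Lemma~\ref{le:coer}, and the configurations converge to $E$ by Lemma~\ref{le:bulk}. The lower bound $\cL_\kappa(E)$ follows from Proposition~\ref{prop:sigma}(a) and Lemma~\ref{le:coul}(a),(c).

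Conversely, let $|E|=1$ and $P(E)<\infty$. Apply Proposition~\ref{prop:sigma}(b) to $(1-\delta)E$. The trace obtained is $((1-\delta)^3+o(1))N$. Add a disjoint ball \eqref{eq:ball} to make it exactly $N$. The ball has volume $O(\delta)$ and energy $O(\delta^{2/3})$, and the total volume tends to $1$ by Lemma~\ref{le:bulk}. Now use \eqref{eq:upper}, Lemma~\ref{le:coul}(a) and a diagonal argument as $\delta\to0$.
\end{proof}

The convergence of the infima is contained in the following description of almost optimal states. The compactness argument is of the type used in \cite{FL}.

\begin{proposition}\label{prop:prof}
We have $h^4S_N\to e(\kappa)$. Let $\Psi\in\cS_N(\Om)$, with $|\Om|=1$ and $\cE(\Psi)\le I_N+o(h^{-4})$. Then $J_h(\Om,\gamma_\Psi)$ is bounded and $\|\rho/N-\chi_\Om\|_1\to0$. Along a subsequence there are at most countably many sets $E_i$ of positive measure, and points $y_i$ with $|y_i-y_l|\to\infty$ for $i\neq l$, such that
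\[
\Om-y_i\to E_i\ \text{ in }L^1_{\rm loc},\qquad\sum_i|E_i|=1,\qquad\sum_i\cL_\kappa(E_i)=e(\kappa).
\]
If $\kappa<\kappa_*$, there is only one such profile $E_i$, and it is a ball.
\end{proposition}

\begin{proof}
The recovery sequences give $\limsup h^4S_N\le e(\kappa)$. So $J_h$ is bounded by \eqref{eq:exact}, and Lemma~\ref{le:bulk} gives the statement on $\rho$.

Let $F$ be as in Lemma~\ref{le:coer}. Tile space by unit cubes, and list the measures $a_1\ge a_2\ge\dots$ of their intersections with $F$. The relative isoperimetric inequality gives $\sum a_l^{2/3}\le C$. Since $a_l\le2/l$, it follows that $\sum_{l>m}a_l\le Cm^{-1/3}$. We may assume that each $a_l$ converges, and that each difference of two centers is eventually constant or diverges. The limits of the $a_l$ then add up to $1$. Group the cubes with positive limit into classes at bounded mutual distance, and choose a center $y_i$ in each class. Compactness in $BV$ gives profiles $E_i$ with $\sum|E_i|=1$.

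Localize to finitely many balls $B_R(y_i)$ by \eqref{eq:ims}. The error is $O(h)$, and the remaining term is nonnegative. Proposition~\ref{prop:sigma}(a) and Lemma~\ref{le:coul} then give
\[
\liminf h^4S_N\ge\sum_i\cL_\kappa(E_i).
\]
On the other hand, for every $\kappa'\ge0$,
\begin{equation}\label{eq:gen}
\sum_i\cL_{\kappa'}(E_i)\ge e(\kappa').
\end{equation}
Indeed, one can approximate finitely many profiles by bounded sets, place them far apart and rescale. This proves all claims except the last.

Let $\kappa<\kappa_*$ and let $B$ be a ball of unit volume. Then $\cL_\kappa=(1-t)\sigma P+t\cL_{\kappa_*}$ with $t=\kappa/\kappa_*<1$. By \cite{CG} and \eqref{eq:gen},
\[
\sum_i\cL_\kappa(E_i)=\cL_\kappa(B),\qquad\sum_i\cL_{\kappa_*}(E_i)\ge\cL_{\kappa_*}(B).
\]
Hence $\sum P(E_i)\le P(B)$. The isoperimetric inequality forces a single ball.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: nonexistence and roundness}\label{sec:non}

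\begin{proof}[Proof of Theorem~\ref{thm:main}(ii),(iii)]
Let $\Om$ solve \eqref{eq:pb}, and let $\Psi$ be a ground state.

\medskip\noindent{\bf Step 1: Cutting along a plane.}
For $\omega\in\mathbb S^2$, $s\in\R$ and $\ell>0$, let $\Sigma_s=\{s<x\cdot\omega<s+\ell\}$. Let $\varphi$ increase linearly from $0$ to $\pi/2$ across $\Sigma_s$ and be constant on either side. Apply Lemma~\ref{le:split} with $\alpha=\cos\varphi$ and $\beta=\sin\varphi$, and call $Z_s$ the resulting interaction. With $u=|\Om\cap\Sigma_s|$ we have $v_\alpha+v_\beta=1+u$. By \eqref{eq:scal}, each bracket in the lemma is at least $I_N(1+u)\ge(1-\frac23u)I_N$. Therefore
\begin{equation}\label{eq:cut}
gZ_s\le\frac{\pi^2}{4\ell^2}\int_{\Sigma_s}\rho+\frac23I_N|\Om\cap\Sigma_s| .
\end{equation}

\medskip\noindent{\bf Step 2: A bound on the charge.}
We have
\[
\alpha(x)^2\beta(y)^2+\alpha(y)^2\beta(x)^2\ge|\alpha(x)^2-\alpha(y)^2|.
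\]
The integral of the right-hand side over $s\in\R$ is $|\omega\cdot(x-y)|$, whose mean over $\omega$ is $|x-y|/2$. Thus \eqref{eq:cut} gives
\[
\frac g4N(N-1)\le\frac{\pi^2N}{4\ell}+\frac23\ell I_N.
\]
Optimizing in $\ell$,
\begin{equation}\label{eq:crude}
g^2N(N-1)^2\le\tfrac{32\pi^2}3I_N.
\end{equation}
Since $I_N\le CN^{5/3}$, we get $\kappa_N\le C$ for $N\ge2$.

From now on consider a sequence of solutions with $N\to\infty$, and put $h=h_N$. We may assume $\kappa_N\to\kappa<\infty$, so Proposition~\ref{prop:prof} applies.

\medskip\noindent{\bf Step 3: Particle numbers do not fluctuate.}
For a measurable set $A$, which may vary along the sequence, let $a=\chi_{A\cap\Om}$ and $n_A=\sum_ia(x_i)$. Write $\langle\cdot\rangle$ for expectations in $\Psi$, and use subscripts for the particle on which an operator acts. We know that $\langle n_A\rangle=N(|A\cap\Om|+o(1))$. By Lemma~\ref{le:bulk},
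\[
\|(1-\Pi_1\Pi_2)\Psi\|_2^2\le\frac2N\Tr(1-\Pi)\gamma_\Psi\to0.
\]
Hence $\langle a_1a_2\rangle=\langle b_1b_2\rangle+o(1)$, where $b=\Pi a\Pi\ge0$. On antisymmetric functions, $0\le\sum_ib_i\le\Tr b=N|A\cap\Om|$. It follows that $\langle n_A^2\rangle\le N^2(|A\cap\Om|^2+o(1))$, so $n_A$ has variance $o(N^2)$. For any two sets $A,A'$ we conclude that
\begin{equation}\label{eq:var}
\langle n_An_{A'}\rangle=N^2\big(|A\cap\Om|\,|A'\cap\Om|+o(1)\big).
\end{equation}

\medskip\noindent{\bf Step 4: There is only one profile.}
This is already known if $\kappa=0$. Suppose that $\kappa>0$ and that there are at least two profiles. Translate so that $y_1=0$, and put $L=|y_2|\to\infty$ and $\omega=y_2/L$. Fix $R_0$ such that $E_1$ and $E_2$ both meet $B_{R_0}$ in positive measure. Let $A=B_{R_0}(y_1)$ and $A'=B_{R_0}(y_2)$.

Given $\delta>0$, choose $m$ and $R$ with $\sum_{i\le m}|E_i\cap B_R|>1-\delta$. Eventually the set
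\[
G=\{s\in(L/3,2L/3):|s-\omega\cdot y_i|>R+1\text{ for all }i\le m\}
\]
has measure at least $L/4$. We integrate \eqref{eq:cut} over $G$, with $\ell=h$.

For $s\in G$ we have $\alpha=1$ on $A$ and $\beta=1$ on $A'$, so $Z_s\ge\langle n_An_{A'}\rangle/(2L)$. By \eqref{eq:var}, the integral of the left-hand side is at least $c\kappa h^{-4}$, with $c>0$ independent of $\delta$.

The slabs $\Sigma_s$, $s\in G$, avoid the balls $B_R(y_i)$, $i\le m$. Outside these balls, $\Om$ eventually has measure at most $\delta$ and $\rho$ has mass at most $\delta N$. So the integral of the right-hand side is at most $C\delta(N/h+hI_N)\le C\delta h^{-4}$. For small $\delta$ this is a contradiction.

Thus $|E_1|=1$, $\Om-y_1\to E_1$ in $L^1$, and $E_1$ attains $e(\kappa)$. By \cite{CG}, $\kappa\le\kappa_*$ and $E_1$ is a ball. This holds along a subsequence of every sequence of solutions with $N\to\infty$, which proves (ii) and (iii).
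\end{proof}

\begin{remark}\label{rem:bos}
Inequality \eqref{eq:crude} holds with the same proof for symmetric wave functions. Distribute $N$ bosons as evenly as possible among $\min\{N,\lceil(gN)^{3/4}\rceil\}$ distant equal balls. This gives $I_N\le CN(1+\sqrt{gN})$. Hence, for all $N\ge2$, the $N$-boson problem has no solution once $gN$ exceeds a universal constant.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}: existence}\label{sec:ex}

The core of the proof is the following estimate.

\begin{proposition}\label{prop:absorb}
Let $n\to\infty$, with $gn^{2/3}$ bounded, and let $k$ be integers with $1\le k=o(n)$. Then, with $h=h_n$,
\[
S_{n+k}\le S_n+o(h^{-2}k^{2/3}).
\]
\end{proposition}

\begin{proof}
Choose a bounded set $\Om$ with $|\Om|=1$, and $\Psi\in\cS_n(\Om)$ with $\cE(\Psi)\le I_n+1$. Let $\gamma=\gamma_\Psi$ and $J=J_h(\Om,\gamma)$. By Proposition~\ref{prop:prof}, $J$ is bounded. Since $g=O(h^2)$, \eqref{eq:exact} and Lemma~\ref{le:coul}(c) give
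\begin{equation}\label{eq:start}
S_n\ge h^{-4}J+g\cW(\gamma)-o(h^{-2}).
\end{equation}

\medskip\noindent{\bf Step 1: Reduction to a one-body construction.}
It suffices to find, for each $\delta>0$ and along a subsequence of any given sequence, configurations $(\Om',\gamma')$ with
\begin{equation}\label{eq:goal}
\begin{gathered}
\Tr\gamma'=n+k,\qquad J_h(\Om',\gamma')\le J+\delta h^2k^{2/3},\\
h^{-3}|\Om'\Delta\Om|+\|\rho'-\rho\|_1+\|\gamma'-\gamma\|_{HS}^2\le C_\delta k .
\end{gathered}
\end{equation}
Indeed, Lemma~\ref{le:coul}(b) then gives $g|\cW(\gamma')-\cW(\gamma)|\le C_\delta k/h$. Since $|\Om'|=1+O(h^3k)$, the powers of $v$ in \eqref{eq:upper} cause an error of the same size. Moreover, $k/h=o(h^{-2}k^{2/3})$ because $h^3k\to0$. So \eqref{eq:upper} and \eqref{eq:start} give the claim.

For the second line of \eqref{eq:goal} we use the following observation. If $\vartheta$ is a cutoff, $0\le\gamma_1\le1$ and $\gamma'=\vartheta\gamma\vartheta+\gamma_1$, then
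\begin{equation}\label{eq:local}
\|\rho'-\rho\|_1+\|\gamma'-\gamma\|^2_{HS}\le C\Big(\Tr\gamma_1+\int_{\{\vartheta<1\}}\rho\Big).
\end{equation}
This follows from $\|\gamma-\vartheta\gamma\vartheta\|_{HS}\le2\|(1-\vartheta)\gamma\|_{HS}$ and $\gamma^2\le\gamma$. We may assume that $k$ is constant or that $k\to\infty$.

\medskip\noindent{\bf Step 2: Constant $k$.}
Fix a large $R$. By Lemma~\ref{le:coer}, $|\Om\Delta(\Om+z)|\le CRh$ for $|z|\le Rh$. Together with Lemma~\ref{le:bulk}, averaging over $x\in\Om$ gives a ball $B=B_{Rh}(x)$ with
\[
|B\setminus\Om|+\int_B|h^3\rho-\nu|=o(h^3).
\]
Take cutoffs with $\eta^2+\vartheta^2=1$ and gradients at most $C/(Rh)$, where $\eta$ is supported in $B$ and equals $1$ on $B_{Rh/2}(x)$. In $B$ we raise the Fermi level:
\[
\Om'=\Om\cup B,\qquad\tilde\gamma=\vartheta\gamma\vartheta+\eta\,\mathbf 1(H<1/R)\,\eta .
\]
The projection here has density $\nu h^{-3}(1+1/R)^{3/2}$. So eventually
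\[
m:=\Tr\tilde\gamma-\Tr\gamma\ge cR^2.
\]

We compute $J_h(\Om',\tilde\gamma)$ as in \eqref{eq:glue}. By \eqref{eq:pos} and \eqref{eq:ims}, $J_h(\Om,\gamma;\vartheta)\le J+Ch^2R$. The second piece contributes
\[
\frac{h^2}{(2\pi)^3}\int_{0<h^2|\xi|^2-1<1/R}(h^2|\xi|^2-1)\,d\xi\int\eta^2+\nu h(1+1/R)^{3/2}\int|\nabla\eta|^2\le Ch^2R.
\]
The volume term is at most $p|B\setminus\Om|/h=o(h^2)$. Hence $J_h(\Om',\tilde\gamma)\le J+Ch^2R$, while $J_h(\Om',\gamma)=J+o(h^2)$.

For large $R$ we have $t=k/m\le1$. Put $\gamma'=(1-t)\gamma+t\tilde\gamma$. It has trace $n+k$, and
\[
J_h(\Om',\gamma')\le J+Ch^2k/R+o(h^2).
\]
With \eqref{eq:local}, this gives \eqref{eq:goal} when $R$ is large.

\medskip\noindent{\bf Step 3: $k\to\infty$.}
Fix a small $d>0$ and define $r$ by $\nu h^{-3}r^3d=k$. Then $r\to0$ and $h/r\to0$. In this step, the constants $c$, $C$ and $C_0$ do not depend on $d$.

\smallskip\noindent{\bf Step 3.1: A piece of wall at scale $r$.}
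Let $F$ be as in Lemma~\ref{le:coer}, and let $f(x)=r^{-3}|F\cap(x+Q_r)|$. Then $|\nabla f|\le C/r$ and $\|f-\chi_F\|_1\le CrP(F)\to0$. So eventually $|\{f>t\}|\ge\frac12$ for $t\in[\frac14,\frac34]$. By the coarea formula and the isoperimetric inequality, the set $Y=\{\frac14\le f\le\frac34\}$ satisfies $\int_Y|\nabla f|\ge c$. Hence $|Y|\ge cr$.

We can therefore choose $\lceil cr^{-2}\rceil$ points $x_i\in Y$ such that the cubes $K_i=x_i+Q_{3r}$ are disjoint. Take cutoffs $\theta_i$ supported in $K_i$ and equal to $1$ on $x_i+Q_{2r}$, such that they and $(1-\sum\theta_i^2)^{1/2}$ have gradients at most $C/r$. By Lemma~\ref{le:bulk}, $\int_{\bigcup K_i}\rho\le Ch^{-3}r$. So \eqref{eq:pos} and \eqref{eq:ims} give $\sum J_h(\theta_i)\le J+Ch/r$. For some $i$ it follows that
\[
J_h(\theta_i)+P(F;K_i)+h^{-1}|(F\Delta\Om)\cap K_i|\le C_0r^2 .
\]

Translate $x_i$ to $0$ and dilate by $1/r$. We keep the names $\Om,\gamma$ and write $h'=h/r$, so that $k=\nu h'^{-3}d$. By $BV$ compactness and Lemma~\ref{le:bulk}, the configurations converge in $Q_2$ to a set $E\subset Q_2$ with
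\begin{equation}\label{eq:family}
P(E;Q_2)\le C_0,\qquad\tfrac14\le|E\cap Q_1|\le\tfrac34 .
\end{equation}

\smallskip\noindent{\bf Step 3.2: Moving the wall.}
We use Almgren's volume-fixing variations; see \cite[Lemma 17.21]{Mag}. For each $E$ satisfying \eqref{eq:family} there is $\zeta\in C_c^\infty(Q_1;\R^3)$ with $\int_E\operatorname{div}\zeta>1$. The family \eqref{eq:family} is compact in $L^1$, so finitely many fields serve all its members. Thus, if $d$ is small in terms of $C_0$, there is $t\in(0,2d)$ such that $E'=(\mathrm{id}+t\zeta)(E)$ satisfies
\[
E'\Delta E\Subset Q_1,\qquad|E'|-|E|=d-d^{3/2},\qquad P(E';Q_2)\le P(E;Q_2)+Cd .
\]
Let $(\Om^\sharp,\gamma^\sharp)$ be given by Proposition~\ref{prop:sigma}(b) for $E'$, with parameter $h'$.

\smallskip\noindent{\bf Step 3.3: Gluing.}
Choose $1<s<s'<2$ with $P(E;\overline Q_{s'}\setminus Q_s)\le d$. Both sequences converge to $E$ near this shell. Divide the shell into cubical layers of thickness $h'/d$. On one of them, the integral of
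\[
|\chi_\Om-\chi_{\Om^\sharp}|+|h'^3\rho-\nu\chi_E|+|h'^3\rho^\sharp-\nu\chi_E|
\]
is $o(h')$. Let $\varphi$ increase linearly in $|x|_\infty$ from $0$ to $\pi/2$ across this layer. Put $\theta=\cos\varphi$ and $\vartheta=\sin\varphi$, and glue $\vartheta\gamma\vartheta$ with $\theta\gamma^\sharp\theta$.

The volume term in \eqref{eq:glue} is $o(1)$. For both $\gamma$ and $\gamma^\sharp$, the error in \eqref{eq:ims} is at most $Cd$. Apply Proposition~\ref{prop:sigma}(a) to $\gamma$ in $Q_s$, and to $\gamma^\sharp$ outside $\overline Q_{s'}$. This gives
\begin{align*}
J_{h'}(\Om,\gamma;\vartheta)&\le J_{h'}(\Om,\gamma)-\sigma P(E;Q_s)+Cd+o(1),\\
J_{h'}(\Om^\sharp,\gamma^\sharp;\theta)&\le\sigma P(E';\overline Q_{s'})+Cd+o(1).
\end{align*}
So the energy has increased by at most $Cd+o(1)$. The trace has increased by
\[
\int\theta^2(\rho^\sharp-\rho)=k\big(1-\sqrt d+o(1)\big).
\]
We supply the missing $k(\sqrt d+o(1))$ particles in a disjoint ball. By \eqref{eq:ball}, this costs at most $Cd+o(1)$.

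In the original variables, the total increase of $J$ is at most $Cdr^2\le Cd^{1/3}h^2k^{2/3}$. Apart from the added ball, all changes occur in a cube of volume $O(h^3k/d)$, where both densities have mass $O(k/d)$. By \eqref{eq:local}, we obtain \eqref{eq:goal} when $d$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\
\par\noindent{\bf Step 1: Strict binding.}
We claim that, if $N$ is large and $gN^{2/3}\le q_*-\eps$, then
\begin{equation}\label{eq:bind}
I_N<I_k(v)+I_{N-k}(1-v)\qquad\text{for all }1\le k\le N-1,\ 0\le v\le1 .
\end{equation}
Otherwise \eqref{eq:bind} fails along a sequence with $N\to\infty$, $\kappa_N\to\kappa<\kappa_*$, $k\le N/2$ and $0<v<1$. Let $h=h_N$.

Suppose first that $k/N$ stays away from $0$. Take compactly supported, almost optimal states for the two terms on the right, place them far apart and form their wedge product. Proposition~\ref{prop:prof} applies to this state. So, after a translation, $\rho/N$ converges in $L^1$ to the characteristic function of one ball. This is impossible, because $\rho/N$ has two distant parts of masses $k/N$ and $1-k/N$.

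Suppose now that $k/N\to0$, and put $n=N-k$. Dilate a state with $n$ particles from volume $1-v$ to volume $1$. Its repulsion decreases. Its kinetic energy, which is at least $\tau(n,1-v)$, decreases by at least $\tau(n,1-v)-\tau(n,1)$. With \eqref{eq:young} this gives
\[
I_n(1-v)\ge\tau(n,1-v)+S_n\ge h^{-2}n-ph^{-5}(1-v)+S_n .
\]
By Lemma~\ref{le:coer},
\[
I_k(v)\ge h^{-2}k-ph^{-5}v+ch^{-2}k^{2/3}.
\]
Adding the two bounds, the failure of \eqref{eq:bind} gives $S_N\ge S_n+ch^{-2}k^{2/3}$. This contradicts Proposition~\ref{prop:absorb}.

\medskip\noindent{\bf Step 2: Compactness.}
Fix $N$ and $g$ satisfying \eqref{eq:bind}. Let $\Psi_j\in\cS_N(\Om_j)$, with $|\Om_j|=1$ and $\cE(\Psi_j)\to I_N$. The functions $\sqrt{\rho_j}$ are bounded in $H^1$, since $\int|\nabla\sqrt{\rho_j}|^2\le T(\Psi_j)$. H\"older's inequality gives $\int\rho_j^{3/2}\ge N^{3/2}$. By Lions' lemma \cite[Lemma I.1]{Lions}, after translations $\rho_j\to\rho$ in $L^1_{\rm loc}$ and a.e., with $m=\int\rho>0$.

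Choose $R_j\to\infty$ slowly, so that $\int_{B_{R_j}}\rho_j\to m$ and the integral of $\rho_j+\chi_{\Om_j}$ over $B_{R_j+1}\setminus B_{R_j}$ tends to $0$. We may assume $|\Om_j\cap B_{R_j}|\to v$. Apply Lemma~\ref{le:split} with a transition across this annulus. Using \eqref{eq:scal} to pass to the limit, we get weights $w_k$ with
\[
\sum_kw_k=1,\qquad\sum_kkw_k=m,\qquad\sum_kw_k\big[I_k(v)+I_{N-k}(1-v)\big]\le I_N .
\]
Every bracket is at least $I_N$. By \eqref{eq:bind}, $w_k=0$ for $1\le k\le N-1$. Since $m>0$, we have $w_N>0$. Hence $I_N(v)=I_N$, which means $v=1$. The bracket for $k=0$ is then infinite, so $w_0=0$ and $m=N$.

The sequence $\Psi_j$ is therefore tight. It converges in $L^2$ to a state $\Psi$ with density $\rho$ and $\cE(\Psi)\le I_N$. By Fatou's lemma, $|\{\rho>0\}|\le1$. Any set of measure $1$ containing $\{\rho>0\}$ solves \eqref{eq:pb}.
\end{proof}

\appendix

\section{Estimates for the kinetic energy}\label{app:kin}

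Keeping both nonnegative terms in \eqref{eq:pos} is in the spirit of \cite{Mel} and \cite{FLLS}.

\begin{proof}[Proof of Lemma~\ref{le:bulk}]
Write $\Gamma=\theta\gamma\theta$, $a=\theta^2\chi_\Om$ and $J=J_h(\theta)$, so that $0\le\Gamma\le a\le1$. With $\Pi'=\mathbf 1(H\le1)$,
\[
\Tr\chi_A\Gamma\le2\Tr\chi_A\Pi'+2\Tr(1-\Pi')\Gamma\le Ch^{-3}|A|+2h^{-2}J .
\]
This is the first claim. Under the further assumptions it gives $\Tr\Gamma\le C_Mh^{-3}$.

For $0<\eps\le1$, split the momenta into $|H|\le\eps$ and $|H|>\eps$. By \eqref{eq:pos},
\[
\Tr(1-\Pi)\Gamma+\Tr\Pi(a-\Gamma)\le\eps^{-1}h^{-2}J+C\eps h^{-3}\int a .
\]
Take $\eps=h^{1/2}$ to get the second claim. Finally, for real $\phi$ with $|\phi|\le1$,
\[
\int\phi\,(\theta^2\rho-\nu h^{-3}a)=\Tr\phi\Gamma(1-\Pi)-\Tr\Pi\phi(a-\Gamma)\Pi .
\]
By the Cauchy--Schwarz inequality, the two terms are bounded by
\[
\big(\Tr\Gamma\cdot\Tr(1-\Pi)\Gamma\big)^{1/2}\qquad\text{and}\qquad\big(\Tr\Pi a\cdot\Tr\Pi(a-\Gamma)\big)^{1/2}.
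\]
Both are at most $C_Mh^{-11/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:coer}]
By scaling we may take $h=1$. Put $\chi=\chi_\Om$. Since $\gamma$ and $\chi-\gamma$ lie between $0$ and $1$, \eqref{eq:pos} gives
\[
J\ge\|H_+^{1/2}\gamma\|_{HS}^2+\|(\chi-\gamma)H_-^{1/2}\|_{HS}^2 .
\]
Write both norms using kernels in momentum space. The kernels of $\gamma$ and $\chi-\gamma$ add up to $(2\pi)^{-3/2}\hat\chi(\xi-\xi')$. Since $|x|^2+|y|^2\ge\frac12|x+y|^2$, we get
\[
J\ge c\int\Lambda(z)|\hat\chi(z)|^2dz,\qquad\Lambda(z)=\int\min\big\{(|\xi+z|^2-1)_+,(1-|\xi|^2)_+\big\}\,d\xi .
\]
We claim that $\Lambda(z)\ge c\min\{|z|^2,1\}$. If $s=|z|\le1$, consider the set where $1-\frac s4\le|\xi|\le1-\frac s8$ and $\xi\cdot z\ge\frac s2$. It has measure at least $cs$, and the integrand there is at least $s/8$. If $|z|\ge1$, use instead the set where $\frac34\le|\xi|\le\frac78$ and $\xi\cdot z\ge0$.

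Plancherel's theorem now gives
\[
|\Om\Delta(\Om+y)|=\|\chi(\cdot-y)-\chi\|_2^2\le CJ\qquad\text{for }|y|\le1.
\]
Let $f$ be the convolution of $\chi$ with a mollifier supported in $B_1$. Then $\|\nabla f\|_1+\|f-\chi\|_1\le CJ$. By the coarea formula we can take $F=\{f>t\}$ for some $t\in(\frac14,\frac34)$.

The isoperimetric inequality gives $|\Om|\le C(J+J^{3/2})$. Lemma~\ref{le:bulk} with $A=\Om$ then gives $k\le C(J+J^{3/2})$. For $k\ge1$ this implies $J\ge ck^{2/3}$.
\end{proof}

\section{The surface tension}\label{app:sigma}

We follow the usual scheme for surface energies: a cell problem, a blow-up argument as in \cite{FM}, and a tiling construction. Let $O=\{x_3<0\}$ and $\mu=|\chi_\Om-\chi_O|+|h^3\rho-\nu\chi_O|$. Define
\begin{equation}\label{eq:cell}
\sigma_\eps=\inf\Big\{J_h(\Om,\gamma;\theta):h\le\eps,\ \int_{Q_1}\mu\le\eps,\ \theta=1\text{ on }Q_1\Big\},\qquad\sigma=\sup_{\eps>0}\sigma_\eps .
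\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
\
\par\noindent{\bf Step 1: The lower bound.}
Fix $\eps,\delta>0$. Choose finitely many disjoint closed cubes inside $B_1$, bisected by $\partial O$ and parallel to the axes, whose middle squares have total area at least $(1-\delta)\pi$.

Apply De Giorgi's structure theorem and the Vitali--Besicovitch theorem \cite{Mag}. They let us cover almost all of $\partial^*E\cap U$ by disjoint small balls in $U$, in each of which $E$ is as close as we wish to a half-space. Place a rotated and scaled copy of the chosen cubes in finitely many of these balls. We obtain disjoint closed cubes $K_i\subset U$, of side $r_i$, with
\[
\sum r_i^2\ge(1-3\delta)P(E;U).
\]
In each $K_i$, the set $E$ differs from a half-cube by a measure less than $\eps r_i^3/2$.

Take cutoffs $\theta_i$, equal to $1$ on $K_i$ and with disjoint compact supports in $U$, such that $(1-\sum\theta_i^2)^{1/2}$ is Lipschitz. By \eqref{eq:pos} and \eqref{eq:ims},
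\[
J_h(\theta_h)\ge\sum_iJ_h(\theta_i)-O(h).
\]
After a rigid motion and a dilation, each $K_i$ is eventually admissible in \eqref{eq:cell}. Thus $J_h(\theta_i)\ge\sigma_\eps r_i^2$. Letting $\delta,\eps\to0$ proves (a).

Now let $\Om$ be a cube, and let $\gamma$ be the spectral projection of its Dirichlet Laplacian below $h^{-2}$. The two-term Weyl law \cite{FL1} says precisely that $J_h(\Om,\gamma)\to P(\Om)/(32\pi)$. By Lemma~\ref{le:bulk} and (a), $\sigma\le\frac1{32\pi}$.

\medskip\noindent{\bf Step 2: Preparing a cell.}
Fix $\delta\in(0,\frac14)$. Choose $(h_0,\Om_0,\gamma_0,\theta_0)$ admissible in \eqref{eq:cell} for $\eps=\delta^3$, with energy at most $\sigma+\delta$. Put $t=h_0/\delta\le\delta^2$. The shell $Q_1\setminus Q_{1-\delta}$ contains at least $\delta/(4t)$ disjoint cubical layers of thickness $t$. On one of them, $\int\mu\le4\delta h_0$.

Let $\varphi$ increase linearly in $|x|_\infty$ from $0$ to $\pi/2$ across that layer, and let $\theta=\cos\varphi$. Apply \eqref{eq:ims} to $\theta_0^2=\theta^2+(\theta_0\sin\varphi)^2$. With \eqref{eq:pos}, this gives
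\[
J_{h_0}(\Om_0,\gamma_0;\theta)\le\sigma+\delta+Ch_0t^{-2}(t+\delta h_0)\le\sigma+C\delta .
\]

\medskip\noindent{\bf Step 3: Tiling.}
Let $E$ be a bounded polyhedral set, and put $r=h/h_0$. Cover the faces of $E$, except for an $O(r)$-neighborhood of the edges, by the middle squares of disjoint cubes of side $r$. We require that each cube meets $E$ in a half-cube and has distance more than $h$ from the other faces. There are at most $P(E)/r^2$ cubes.

Put a scaled copy $(\Om_i,\gamma_i,\theta_i)$ of $(\Om_0,\gamma_0,\theta)$ in each cube. Glue these copies to the free Fermi sea, taken with the cutoff
\[
\eta=\min\{1,\dist(\cdot,E^c)/h\}\,\Big(1-\sum\theta_i^2\Big)^{1/2}.
\]
The set $Y=\{x\in E:\dist(x,\partial E)<h,\ \sum\theta_i^2<1\}$ has measure at most $h(C\delta P(E)+o(1))$. We estimate the terms of \eqref{eq:glue}.
\begin{itemize}
\item[-] The cells contribute at most $(\sigma+C\delta)P(E)$.
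\item[-] The Fermi sea contributes $\nu h\int|\nabla\eta|^2\le C|Y|/h+CP(E)h/(rt)$, and $h/(rt)=\delta$.
\item[-] The integrand of the volume term is at most $\chi_Y$, plus $\chi_{\Om_i\Delta E}$ on the $i$-th layer. So this term is at most $p|Y|/h+4p\delta P(E)$.
\end{itemize}
Hence $\limsup J_h\le(\sigma+C\delta)P(E)$. The glued set differs from $E$ only within distance $O(r)$ of $\partial E$.

Polyhedral approximation \cite{Mag} and a diagonal argument give $\limsup J_h\le\sigma P(E)$ for general $E$. The densities converge by Lemma~\ref{le:bulk}, and $J_h\to\sigma P(E)$ by (a). This proves (b).

Finally, apply Lemma~\ref{le:coer} to this sequence. Lower semicontinuity of the perimeter gives $P(E)\le C\sigma P(E)$, so $\sigma>0$.
\end{proof}

\section{Estimates for the Coulomb energy}\label{app:coul}

\begin{proof}[Proof of Lemma~\ref{le:coul}]
By Lemma~\ref{le:bulk}, $\Tr\gamma\le Ch^{-3}$, and hence $T(\gamma)\le Ch^{-5}$. The Lieb--Thirring inequality $\int\rho^{5/3}\le CT(\gamma)$, see \cite{LS}, gives $\|\rho\|_{5/3}\le Ch^{-3}$. We also have
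\[
\big\|f*|\cdot|^{-1}\big\|_\infty\le C(\|f\|_1+\|f\|_{5/3}).
\]
It follows that $|D(\rho)-D(\rho')|\le Ch^{-3}\|\rho-\rho'\|_1$. With Lemma~\ref{le:bulk}, it also follows that $|D(h^3\rho/\nu)-D(\Om)|\le Ch^{1/4}$.

Hardy's inequality gives $\iint|\gamma(x,y)|^2|x-y|^{-2}\le4T(\gamma)$. Therefore
\[
X(\gamma)\le Ch^{-4},\qquad|X(\gamma)-X(\gamma')|\le Ch^{-5/2}\|\gamma-\gamma'\|_{HS}.
\]
This proves (a) and (b).

For (c) we follow \cite{Ba,GS}. Their correlation inequality states that, for every orthogonal projection $Y$ on $L^2(\R^3)$ and every fermionic state with density matrix $\gamma$,
\[
\Big\langle\sum_{i\ne l}Y_iY_l\Big\rangle\ge(\Tr Y\gamma)^2-\Tr(Y\gamma Y\gamma)-(\Tr Y\gamma)\min\Big\{1,C\sqrt{\Tr Y(\gamma-\gamma^2)}\Big\}.
\]
We apply it with $Y=\chi_{B_r(z)}$, and use the formula of Fefferman and de la Llave \cite{FdL},
\[
\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int\chi_{B_r(z)}(x)\chi_{B_r(z)}(y)\,dz .
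\]
Since $\gamma-\gamma^2$ is bounded above by both $\gamma$ and $\chi_\Om-\gamma$, Lemma~\ref{le:bulk} gives $\Tr(\gamma-\gamma^2)\le Ch^{-5/2}$.

For $r>R$, bound the minimum by $1$. For $r\le R$, bound it by $C(\Tr Y(\gamma-\gamma^2))^{2/5}$ and apply H\"older's inequality in $z$. We obtain
\begin{align*}
\cW(\gamma)-W(\Psi)&\le C\|\rho\|_{5/3}\big(\Tr(\gamma-\gamma^2)\big)^{2/5}\int_0^Rr^{-4/5}dr+\frac{C\Tr\gamma}R\\
&\le Ch^{-4}R^{1/5}+Ch^{-3}R^{-1}.
\end{align*}
Choose $R=h^{5/6}$.
\end{proof}

\end{document}
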